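\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\F{\mathcal F}
\def\Com{\mathcal C}
\def\Rate{\mathcal R_\eps}
\def\eps{\varepsilon}
\def\na{\nabla}
\def\pa{\partial}
\def\d{\,\mathrm d}
\def\Dela{(-\Delta)^{\alpha/2}}
\def\br#1{[\![#1]\!]}

\begin{document}

\begin{center}
{\LARGE Strong fractional diffusion limit with sharp rates\\[6pt]
for a fractional Vlasov-Fokker-Planck equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.} We derive the fractional advection-diffusion equation from the Vlasov-L\'evy-Fokker-Planck equation, strongly in $L^1$, for every order $\alpha\in(0,2]$ and every initial probability density. The force field is bounded, measurable in time and $\beta$-H\"older in space, $0\le\beta\le1$. Strong convergence holds at every positive time for all such fields if and only if $\alpha+\beta>1$. Under a velocity moment condition the error is of order $\eps^\kappa$ with $\kappa=\min(\alpha,1)\min(\alpha+\beta-1,1)$, apart from a subpolynomial loss when $\alpha+\beta=2$, and this exponent is optimal. The proof uses test functions transported by a mollified force, and a local equilibrium centred on the solution of a damped Burgers equation.

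\tableofcontents

\section{Introduction}

\subsection{The Vlasov-L\'evy-Fokker-Planck equation}

We study the limit $\eps\to0$ of the equation
\begin{equation}\label{eq:kin}
\eps^{\alpha-1}\pa_tf_\eps+v\cdot\na_xf_\eps+\eps^{\alpha-2}E(t,x)\cdot\na_vf_\eps
=\frac1\eps\Big(\na_v\cdot(vf_\eps)-(-\Delta_v)^{\alpha/2}f_\eps\Big),\qquad f_\eps(0)=f^{in},
\end{equation}
on $[0,T]\times\R^d\times\R^d$, where $d\ge1$, $0<\alpha\le2$ and $f^{in}$ is a probability density. Put $m=\eps^\alpha$. The position $X$ and the momentum $W=\eps V$ of the underlying particle obey the Langevin equation
\begin{equation}\label{eq:sde}
\d X_t=m^{-1}W_t\d t,\qquad \d W_t=\big(E(t,X_t)-m^{-1}W_t\big)\d t+\d L_t,
\end{equation}
where $L$ is the L\'evy process generated by $-\Dela$. The problem is therefore also a small mass limit. The density $\rho_\eps=\int f_\eps\d v$ is expected to approach the solution of
\begin{equation}\label{eq:macro}
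\pa_t\rho+\na\cdot(E\rho)+\Dela\rho=0,\qquad\rho(0)=\rho^{in}:=\int f^{in}\d v .
\end{equation}

For $E=0$ this limit is due to Cesbron, Mellet and Trivisa \cite{CMT}, who introduced the test functions $\varphi(t,x+\eps v)$. Aceves-S\'anchez and Cesbron \cite{AC} included the force. They proved weak-$*$ convergence, without a rate, for $1\le\alpha\le2$, $E\in W^{1,\infty}_{t,x}$ and $f^{in}$ in a weighted $L^2$ space. Theirs is the theorem that we improve.

Several quantitative results have appeared since. In the absence of a force, Bouin and Mouhot \cite{BM} obtained rates in negative Sobolev norms for a class of collision operators. Ca\~nizo, Mischler and Tassi \cite{CaMT} obtained strong rates for \eqref{eq:kin} with $E=0$. When $\alpha<2$ their estimates hold in $L^p$ for $p>1$ and degenerate as $p\to1$, a case which they leave open. For Lipschitz forces and $1<\alpha<2$, the small mass limit is studied at the level of paths by Zhao and Wang \cite{ZW}. For dissipative Lipschitz forces in the same range, Jin and Tao \cite{JT} bound the Wasserstein distance between the invariant position laws by $C\eps$. For $\alpha=2$, irregular coefficients are treated in \cite{XY} and singular self-consistent forces in \cite{CT,Bl}. We know of no earlier $L^1$ rate for \eqref{eq:kin} with $\alpha<2$, and of no strong limit with a force when $\alpha<1$.

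\subsection{Preliminaries on the fractional Fokker-Planck operator}

The equilibrium $G_\alpha$ of the operator on the right of \eqref{eq:kin} and the density $p_t$ of $L_t$ are given by $\widehat{G_\alpha}(\xi)=e^{-|\xi|^\alpha/\alpha}$ and $\widehat{p_t}(\xi)=e^{-t|\xi|^\alpha}$. They have moments of every order less than $\alpha$. For a deterministic scalar function $g$, the variable $\int g\d L$ has density $p_a$ with $a=\int|g|^\alpha$. We use the standard bounds
\begin{equation}\label{eq:stable}
\|\na^kp_t\|_{L^1}+t\|\pa_t\na^kp_t\|_{L^1}\le C_kt^{-k/\alpha},\qquad
\PP\big(\operatorname{osc}_{[0,h]}L>yh^{1/\alpha}\big)\le Cy^{-\alpha}.
\end{equation}
For $\alpha<2$ one has $\Dela g(0)=c_{d,\alpha}\,\mathrm{P.V.}\int(g(0)-g(j))|j|^{-d-\alpha}\d j$. Hence, for all $\alpha\in(0,2]$ and $\varrho>0$, a function with $g(0)=0$ satisfies
\begin{equation}\label{eq:nearfar}
|\Dela g(0)|\le C\varrho^{2-\alpha}\sup_{|j|\le\varrho}|\na^2g|+C\int_{|j|>\varrho}\frac{|g(j)|}{|j|^{d+\alpha}}\d j .
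\end{equation}
Two functions describe the effect of friction:
\[
c(\tau)=1-e^{-\tau/m},\qquad a(\tau)=\int_0^\tau c(r)^\alpha\d r .
\]
Since $c$ is concave and $1-c(r)^\alpha\le2e^{-r/m}$,
\begin{equation}\label{eq:a}
\tfrac13\tau c(\tau)^\alpha\le a(\tau)\le\tau c(\tau)^\alpha,\qquad0\le\tau-a(\tau)\le2m .
\end{equation}
The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $\mathbf e_1$ is the first basis vector.

\subsection{Main results}

We assume that $E$ is Borel and that, for some $\beta\in[0,1]$ and $K>0$,
\begin{equation}\label{H}\tag{H}
|E(t,x)|\le K,\qquad|E(t,x)-E(t,y)|\le K|x-y|^\beta\quad(x\ne y).
\end{equation}
For $\beta=0$ this only requires $E$ to be bounded.

\begin{definition}
A weak solution of \eqref{eq:kin} is a narrowly continuous family of probability densities $f_\eps(t)$, $0\le t\le T$, such that for all $t$ and all $\varphi\in C_c^\infty(\R^{2d})$,
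\[
\iint\big(f_\eps(t)-f^{in}\big)\varphi=\int_0^t\!\!\iint f_\eps\Big(\eps^{1-\alpha}v\cdot\na_x\varphi+\eps^{-1}E\cdot\na_v\varphi-\eps^{-\alpha}\big(v\cdot\na_v\varphi+(-\Delta_v)^{\alpha/2}\varphi\big)\Big).
\]
Weak solutions of \eqref{eq:macro} are defined in the same way.
\end{definition}

Set
\[
\gamma=\alpha+\beta-1,\qquad\eta=\eps^{\alpha\wedge1}=\eps\vee m,\qquad\kappa=(\alpha\wedge1)(\gamma\wedge1).
\]
The length $\eta$ is the distance travelled during the relaxation time $m$, under the noise if $\alpha\ge1$ and under the force if $\alpha<1$. For $\gamma>0$ define a concave modulus by $\varpi(r)=1$ for $r\ge1$ and, for $r\le1$,
\[
\varpi(r)=r^\gamma\ \ (\gamma<1),\qquad\varpi(r)=r\log(e/r)\ \ (\gamma=1),\qquad\varpi(r)=r\ \ (\gamma>1).
\]
Let $E_\ell$ be the convolution of $E$ in $x$ with a fixed smooth compactly supported probability density, rescaled to length $\ell$. Our local equilibrium is
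\begin{equation}\label{eq:F}
F_\eps(t,x,v)=G_\alpha\big(v-\eps^{\alpha-1}u(t,x)\big),\qquad m(\pa_tu+u\cdot\na u)+u=E_\eps,\quad u(0)=0 .
\end{equation}
Proposition \ref{prop:u} shows that $u$ is well defined when $\gamma>0$ and $\eps$ is small.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,2]$ and $\beta\in[0,1]$ satisfy $\alpha+\beta>1$ and $(\alpha,\beta)\ne(1,1)$. Assume \eqref{H}, and let $f^{in}$ be any probability density. Then \eqref{eq:macro} has a unique weak solution $\rho$. There are $C,\eps_0>0$, depending only on $d,\alpha,\beta,K,T$, such that for $\eps\le\eps_0$ and $0<t\le T$ every weak solution of \eqref{eq:kin} satisfies
\begin{equation}\label{eq:main}
\|f_\eps(t)-\rho(t)F_\eps(t)\|_{L^1(\R^{2d})}\le Ct^{-1/\alpha}\,\Rate,\qquad
\Rate:=\iint\varpi(\eta+\eps|v|)f^{in}\d x\d v .
\end{equation}
One always has $\Rate\to0$. If $\iint|v|^\kappa f^{in}<\infty$, then $\Rate=O(\eps^\kappa)$ for $\gamma\ne1$ and $\Rate=O(\eps\log(1/\eps))$ for $\gamma=1$.
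\end{theorem}

Integrating in $v$ gives the same bound for $\|\rho_\eps(t)-\rho(t)\|_{L^1}$. Since $\kappa<\alpha$, the moment condition allows the data $\rho^{in}G_\alpha$. For $(\alpha,\beta)=(1,1)$ the theorem applies with every $\beta<1$ and gives every exponent below $1$. Neither the exponent nor the range can be improved.

\begin{theorem}\label{thm:sharp}
Let $T=1$, $K>0$, $\alpha\in(0,2]$ and $\beta\in[0,1]$.
\begin{itemize}
\item[(i)] If $0<\gamma\le1$, then for every $f^{in}$ there is a field satisfying \eqref{H} such that
\[
\limsup_{\eps\to0}\eps^{-\kappa}\|\rho_\eps(1)-\rho(1)\|_{L^1}>0 .
\]
If $\gamma>1$, this holds for $E=0$ and $f^{in}=\rho^{in}(x)G_\alpha(v-\mathbf e_1)$.
\item[(ii)] If $\gamma\le0$, then for every $f^{in}$ there is a field satisfying \eqref{H} such that $\rho_\eps(1)$ has no limit in $L^1$.
\end{itemize}
\end{theorem}

On the line $\alpha+\beta=2$ we determine the exponent but not the exact order. There the upper and lower bounds differ by a logarithm, or by an arbitrarily small power at $(1,1)$. Part (ii) concerns strong convergence at a given time and does not rule out weak convergence.

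\begin{remark}
If $\alpha>1$, one may replace $F_\eps$ by $G_\alpha$ at the cost $C\eps^{\alpha-1}$. If $E\in W^{1,\infty}_{t,x}$, formula \eqref{eq:u} below gives $|u-E|\le C(\eta+e^{-t/m})$. For fixed $t>0$ one may then use the equilibrium $G_\alpha(v-\eps^{\alpha-1}E)$ of \cite{AC} at the cost $O(\eps^{\alpha-1}\eta)$, which tends to zero if $\alpha>1/2$. For $\alpha\le1/2$ that profile fails. Indeed, $E=t\mathbf e_1$ gives $u=(t-mc(t))\mathbf e_1$, and the two centres are at distance $\eps^{2\alpha-1}c(t)$.
\end{remark}

Since no regularity in time is needed, the proof also applies to bounded self-consistent forces, such as the one-dimensional Poisson force $\mathcal K=\pm\frac12\operatorname{sgn}$.

\begin{cor}\label{cor}
Let $1<\alpha\le2$ and let $\mathcal K:\R^d\to\R^d$ be bounded and Borel. Let $f_\eps$ be a weak solution of \eqref{eq:kin} with $E=\mathcal K*\rho_\eps$, and $\rho$ a weak solution of \eqref{eq:macro} with $E=\mathcal K*\rho$. Then $\|f_\eps(t)-\rho(t)G_\alpha\|_{L^1}\le Ct^{-1/\alpha}\Rate$ for small $\eps$, where $\Rate$ is computed with $\beta=0$.
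\end{cor}

The condition $\alpha+\beta>1$ is the known well-posedness threshold for the limit dynamics \cite{TTW,Ku,MZ}, and we claim no novelty for the well-posedness of \eqref{eq:macro}. From \cite{Ku,MZ} we borrow the idea of following the flow of a drift mollified at the scale of the noise. We combine it with the test functions of \cite{CMT,AC}. Freezing the coefficients on a last short time interval, as in Section \ref{sec:vel}, is a device used in \cite{DF}.

Section 2 constructs solutions and represents them by \eqref{eq:sde}. Section 3 contains the estimates. The central one is Proposition \ref{prop:test}, which compares the errors made by the kinetic and the macroscopic test functions. Sections 4 and 5 prove the two theorems.

\section{Existence of solutions}

For $s\le t$, any solution of \eqref{eq:sde} satisfies
\begin{equation}\label{eq:mild}
\begin{aligned}
X_t&=X_s+c(t-s)W_s+\int_s^tc(t-r)\big(E(r,X_r)\d r+\d L_r\big),\\
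W_t&=e^{-(t-s)/m}W_s+\int_s^te^{-(t-r)/m}\big(E(r,X_r)\d r+\d L_r\big).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:exist}
Let $E$ be bounded and Borel. Then \eqref{eq:kin} has a weak solution. Every weak solution is the density of $(X_t,W_t/\eps)$ for a solution of \eqref{eq:sde} on some filtered space, where $L$ is an $(\F_t)$-L\'evy process. Likewise, every weak solution of \eqref{eq:macro} is the density of a solution of $\d\bar X_t=E(t,\bar X_t)\d t+\d L_t$.
\end{prop}

\begin{proof}
With $E_{1/n}$ in place of $E$, equation \eqref{eq:sde} is solved path by path, and its flow has Jacobian $e^{-dt/m}$. The corresponding densities $f^n(t)$ are therefore uniformly integrable. They are tight by \eqref{eq:mild}, and $t\mapsto\iint f^n(t)\varphi$ is Lipschitz uniformly in $n$. By the Dunford-Pettis and Arzel\`a-Ascoli theorems, a subsequence converges weakly in $L^1$ for every $t$. Since $E_{1/n}\to E$ boundedly and almost everywhere, the limit is a weak solution.

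For the representation we use a special case of the superposition principle \cite[Theorem 1.5]{RXZ}. Consider the sum of a Borel drift of at most linear growth and the generator of a symmetric, possibly degenerate, stable process. Then every narrowly continuous probability solution of the forward equation is the family of marginals of a solution of the martingale problem. In our case the process $L$ defined by \eqref{eq:sde} has the deterministic characteristics of $-\Dela$, so it is an $(\F_t)$-L\'evy process \cite[II.2.42 and II.4.19]{JS}. The same argument applies to \eqref{eq:macro}.
\end{proof}

Uniqueness for \eqref{eq:kin} is not needed in Theorem \ref{thm:main}. From now on we fix a weak solution and a process representing it, and we write
\[
N_t=\int_0^te^{-(t-r)/m}\d L_r .
\]
If $V$ has density $G_\alpha$, then $N_t$ has the law of $\eps(1-e^{-\alpha t/m})^{1/\alpha}V$.

\section{A priori estimates}

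In Sections 3 and 4 the hypotheses of Theorem \ref{thm:main} hold and $\eps\le1$. Note that $\gamma\le\alpha$, that $\beta<\alpha$ if $\alpha\ge1$, and that $\gamma<1$ if $\alpha\le1$. The constants $C$ and $\nu>0$ may change from line to line and depend only on $d,\alpha,\beta,K,T$. By \eqref{H},
\begin{equation}\label{eq:moll}
|E(t,x)-E_\ell(t,y)|\le C(\ell+|x-y|)^\beta\le C\ell^{\beta-1}(\ell+|x-y|),\qquad|\na^k_{x,\ell}E_\ell|\le C_k\ell^{\beta-k}\quad(k\ge1).
\end{equation}
If a random variable $S\ge0$ satisfies $\PP(S>y)\le Cy^{-\alpha}$, then
\begin{equation}\label{eq:tail}
\EE\big[1\wedge\delta(1+S)^\beta\big]\le C\delta^{\alpha\wedge1}\qquad(\delta>0).
\end{equation}
This follows from $\EE S^\beta\le C$ if $\alpha\ge1$, and from $\beta\le1$ and integration of the tail if $\alpha<1$.

\subsection{The perturbed equilibrium}

\begin{prop}\label{prop:u}
For small $\eps$, the equation in \eqref{eq:F} has a unique bounded Lipschitz solution on $[0,T]\times\R^d$. It satisfies $|u|\le K$ and $m|\na u|\le C\eps^\gamma$. Moreover, for each $t$,
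\begin{equation}\label{eq:slow}
|W_t-N_t-mu(t,X_t)|\le Ce^{-t/2m}|W_0|+C\eps^{1+\gamma}(1+\Sigma)^\beta ,
\end{equation}
where $\Sigma=\sum_{k\ge0}e^{-k/2}O_k$ and $\eps O_k$ is the oscillation of $L$ on $[t-(k+1)m,t-km]\cap[0,t]$. Finally, $\PP(\Sigma>y)\le Cy^{-\alpha}$.
\end{prop}

\begin{proof}
The characteristics solve $m\ddot y+\dot y=E_\eps(r,y)$ with $\dot y_0=0$. They determine a unique solution as long as $\na u$ stays bounded. Along them, $P=m\na u$ obeys $m\dot P+P=m\na E_\eps-P^2$ with $P(0)=0$. Since $m|\na E_\eps|\le C_0\eps^\gamma$, a continuity argument gives $|P|\le2C_0\eps^\gamma$ once $C_0\eps^\gamma<1/4$. The solution is thus global, and
\begin{equation}\label{eq:u}
mu(r,y_r)=m\dot y_r=\int_0^re^{-(r-r')/m}E_\eps(r',y_{r'})\d r' .
\end{equation}
In particular $|u|\le K$.

Take the characteristic with $y_t=X_t$. Put $\Delta_r=E(r,X_r)-E_\eps(r,y_r)$ and $M=\sup_{r\le t}e^{-(t-r)/2m}|X_r-y_r|$. By \eqref{eq:mild} and \eqref{eq:u},
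\begin{equation}\label{eq:diffvel}
m(\dot X_r-\dot y_r)=e^{-r/m}W_0+N_r+\int_0^re^{-(r-r')/m}\Delta_{r'}\d r' .
\end{equation}
By \eqref{eq:moll}, $|\Delta_r|\le C(\eps+M)^\beta e^{(t-r)/2m}$. Integrating \eqref{eq:diffvel} from $r$ to $t$ therefore gives
\[
M\le2e^{-t/2m}|W_0|+\frac1m\int_0^te^{-(t-r)/2m}|N_r|\d r+C\eps^\gamma(\eps+M).
\]
For $r$ in the $i$-th time window, integration by parts gives $|N_r|\le C\eps\sum_{k\ge i}e^{i-k}O_k$. So the integral is at most $C\eps\Sigma$, and for small $\eps$ we get $M\le Ce^{-t/2m}|W_0|+C\eps(1+\Sigma)$. At $r=t$ the last term of \eqref{eq:diffvel} is at most $Cm(\eps+M)^\beta$. This proves \eqref{eq:slow}, because $(1+\Sigma+z)^\beta\le(1+\Sigma)^\beta+z$ for $z\ge0$. Lastly, $\PP(\Sigma>y)\le\sum_k\PP(O_k>\nu ye^{k/4})\le Cy^{-\alpha}$ by \eqref{eq:stable}.
\end{proof}

\subsection{The equation without force}

Let
\[
\Gamma_\tau=(\Gamma^1_\tau,\Gamma^2_\tau)=\Big(\int_0^\tau c(r)\d L_r,\ \int_0^\tau e^{-r/m}\d L_r\Big).
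\]
The pair of noise terms in \eqref{eq:mild} is independent of $\F_s$ and has the law of $\Gamma_{t-s}$.

\begin{lemma}\label{lem:smooth}
For $0<\tau\le m$ one has, in law, $\Gamma_\tau=\tau^{1/\alpha}(c(\tau)U^1,U^2)+\Gamma'$ with $U$ and $\Gamma'$ independent. The density $H$ of $U$ lies in a bounded subset of the Schwartz space $\mathcal S(\R^{2d})$ which depends only on $d$ and $\alpha$.
\end{lemma}

\begin{proof}
Put $\mu=\tau/m$, $g_1(r)=(1-e^{-\mu r})/(1-e^{-\mu})$ and $g_2(r)=e^{-\mu r}$. By scaling it suffices to decompose $\int_0^1(g_1,g_2)\d L$. Let $L'$ be the part of $L$ made of the jumps of size at most $1$, with $L'=L$ if $\alpha=2$, and let $U=\int_0^1(g_1,g_2)\d L'$. The characteristic exponent $\chi$ of $L'$ is smooth, has polynomially bounded derivatives, and satisfies $\chi(\xi)\ge|\xi|^\alpha-C$. The functions $g_1,g_2$ are linearly independent for all $\mu\in[0,1]$, the limit at $\mu=0$ being $(r,1)$. By compactness, $\int_0^1|g_1\xi_1+g_2\xi_2|^\alpha\d r\ge\nu|(\xi_1,\xi_2)|^\alpha$. Hence $\widehat H=\exp(-\int_0^1\chi(g_1\xi_1+g_2\xi_2)\d r)$ is bounded in $\mathcal S$.
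\end{proof}

The next lemma shows that position and velocity become independent after many relaxation times.

\begin{lemma}\label{lem:free}
Let $|\psi|\le1$ and $\int\psi(x,\eps v)G_\alpha(v)\d v=0$ for all $x$. Put $\Psi_\tau(x,b)=\EE\psi(x+\Gamma^1_\tau,b+\Gamma^2_\tau)$. Let $0<p\le1$ with $p<\alpha$. For $\tau\ge m$, $\ell=\tau^{1/\alpha}$ and $i,k\ge0$,
\[
|\na_x^i\na_b^k\Psi_\tau|\le C\ell^{-i}\eps^{-k},\qquad
|\na_x^i\Psi_\tau(x,b)|\le C\ell^{-i}\Big((\eps/\ell)^p+1\wedge\frac{|b|}\eps\Big),
\]
where $C$ depends only on $d,\alpha,p,i,k$.
\end{lemma}

\begin{proof}
By scaling take $m=\eps=1$. By Lemma \ref{lem:smooth}, each derivative of $\Psi_\tau$ is bounded uniformly in $\tau\ge1/2$. The first component of $\Gamma_\tau-\Gamma_{\tau/2}$ has density $p_{a'}$ with $a'\ge\nu\tau$. The second is stable with scale at most $Ce^{-\tau/2}$. Hence
\[
\Psi_\tau=p_{a'}*_x\Psi_{\tau/2}+O(e^{-\nu\tau}),
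\]
and the same holds for each derivative. This proves the first bound. It also reduces the second to $|\Psi_\tau(x,0)|\le C\tau^{-p/\alpha}$, for which we may assume $\tau\ge4$.

Let $V$ have density $G_\alpha$ and be independent of $L$. Each $V_k=\Gamma^2_k+e^{-k}V$ has density $G_\alpha$. Put $z_k=\EE\psi(x+\Gamma^1_\tau,V_k)$ and $n=\lfloor\tau/2\rfloor$. Then $z_0=0$. Applying Lemma \ref{lem:smooth} to $\Gamma_1$, with $V$ and the later increments of $L$ fixed, gives
\[
|\Psi_\tau(x,0)-z_n|\le C\EE\big[1\wedge|\Gamma^2_\tau-V_n|\big]\le Ce^{-\nu\tau}.
\]
For $k<n$ let $A=\Gamma^1_\tau-\Gamma^1_{k+1}$ and $\Theta(y,b)=\EE[\psi(x+y+A,b)-\psi(x+A,b)]$. By \eqref{eq:stable}, $|\Theta(y,b)|\le C|y|^p\tau^{-p/\alpha}$. Since $V_k$ and $V_{k+1}$ have the same law,
\[
z_{k+1}-z_k=\EE\Theta(\Gamma^1_{k+1},V_{k+1})-\EE\Theta(\Gamma^1_{k+1},V_k).
\]
For $k=0$ this is $O(\tau^{-p/\alpha})$. For $k\ge1$ decompose $\Gamma_1$ as in Lemma \ref{lem:smooth}, and put $Y=\Gamma^1_{k+1}-c(1)U^1$. The variable $U$ is independent of $(Y,V_k-U^2,V_{k+1}-V_k)$. We integrate in $U$ first and move the shift $V_{k+1}-V_k$ onto $H$. This gives
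\[
|z_{k+1}-z_k|\le C\tau^{-p/\alpha}\,\EE\big[(1+|Y|)^p(1\wedge|V_{k+1}-V_k|)\big]\le C\tau^{-p/\alpha}k^{p/\alpha}e^{-\nu k},
\]
by H\"older's inequality and $p<\alpha$. Summing over $k$ completes the proof.
\end{proof}

\begin{remark}
When $E=0$, Lemma \ref{lem:free} together with \eqref{eq:mild}, \eqref{eq:stable} and \eqref{eq:a} gives
\[
\|f_\eps(t)-\rho(t)G_\alpha\|_{L^1}\le C(\eps t^{-1/\alpha})^p\iint(1+|v|^p)f^{in}
\]
for all $t>0$. This is the $L^1$ case left open in \cite{CaMT}.
\end{remark}

\subsection{The modified test functions}

We first estimate the commutator of $\Dela$ with a change of variables. Set
\[
\Com(\Phi,R)=\Dela\big[\Phi\circ(\mathrm{id}+R)-\Phi\big](0),\qquad
\|\Phi\|_\varrho=\sup_j\,(1+|j|/\varrho)^{-\alpha/2}\sum_{k=0}^3\varrho^k|\na^k\Phi(j)| .
\]

\begin{lemma}\label{lem:com}
If $R(0)=0$ and $|\na R|+\varrho|\na^2R|\le\delta\le C$ on $\R^d$, then $|\Com(\Phi,R)|\le C\delta\varrho^{-\alpha}\|\Phi\|_\varrho$.
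\end{lemma}

\begin{proof}
Normalise $\varrho=\|\Phi\|_\varrho=1$. The function $g=\Phi\circ(\mathrm{id}+R)-\Phi$ vanishes at $0$, and $|\na^2g|\le C\delta$ for $|j|\le2$. This settles $\alpha=2$. For $\alpha<2$ it remains to bound $\int gn$, where $n$ is smooth and radial, vanishes for $|j|\le1$, and equals $|j|^{-d-\alpha}$ for $|j|\ge2$. If $\delta\ge1/4$, then $\int|g|n\le C\le4C\delta$. Otherwise $\mathrm{id}+R$ has an inverse $Z$ with $|Z(j)-j|\le2\delta|j|$ and $|\det\na Z-1|\le C\delta$. Then
\[
\Big|\int gn\Big|=\Big|\int\Phi\,\big((n\circ Z)\det\na Z-n\big)\Big|\le C\delta\int|\Phi(j)|(1+|j|)^{-d-\alpha}\d j\le C\delta.\qedhere
\]
\end{proof}

Fix $t\in(0,T]$. For $0\le s<t$ we write
\[
\tau=t-s,\qquad\ell=\tau^{1/\alpha},\qquad c=c(\tau),\qquad\Lambda=\ell^{\beta-1}=\ell^\gamma/\tau .
\]
Let $\xi_r(s,x,w;\ell)$ be the noiseless trajectory in the mollified field,
\begin{equation}\label{eq:xi}
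\xi_r=x+c(r-s)w+\int_s^rc(r-r')E_\ell(r',\xi_{r'})\d r',\qquad s\le r\le t,
\end{equation}
and let $\theta_s(x,w)=\xi_t(s,x,w;\tau^{1/\alpha})$. For a continuous $\varphi$ with $|\varphi|\le1$ define
\[
q_s(x,w)=(p_{a(\tau)}*\varphi)\big(\theta_s(x,w)\big),\qquad
e_s=\Big(\pa_s+\frac wm\cdot(\na_x-\na_w)+E(s,x)\cdot\na_w-(-\Delta_w)^{\alpha/2}\Big)q_s .
\]
A bar denotes the corresponding object for the limit equation, obtained by taking $c(\cdot)\equiv1$ and $w=0$. Thus
\[
\bar q_s(x)=(p_\tau*\varphi)(\bar\theta_s(x)),\qquad\bar e_s=\big(\pa_s+E\cdot\na-\Dela\big)\bar q_s ,
\]
and these do not depend on $\eps$. Away from $s=t$ the test functions are smooth in space, with bounded derivatives. They are absolutely continuous in $s$, with a time derivative that is locally bounded and continuous in space. So It\^o's formula applies to them.

\begin{prop}\label{prop:test}
Let $\lambda=(\eta+|w|)/\ell$. Then
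\[
|e_s|+|\bar e_s|\le C\Lambda,\qquad|q_s(x,w)-\bar q_s(x)|\le C(1\wedge\lambda),\qquad|e_s(x,w)-\bar e_s(x)|\le C\Lambda(1\wedge\lambda).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the size of $e_s$.} Fix $(s,x,w)$ and write $\theta=\theta_s(x,w)$. For $j\in\R^d$ put
\[
\xi^j_r=\xi_r(s,x,w+j/c;\ell),\quad\mathcal E^j_r=E_\ell(r,\xi^j_r),\quad I(j)=\int_s^tc(t-r)\mathcal E^j_r\d r,\quad R(j)=I(j)-I(0).
\]
Then $\theta_s(x,w+j/c)=\theta+j+R(j)$. Let $D$ denote differentiation in $(j,\ell)$, where $\ell$ is regarded as a free parameter. Since $c(r-s)\le c$ and $\tau\Lambda=\ell^\gamma\le C$, differentiating \eqref{eq:xi} and using \eqref{eq:moll} and Gronwall's lemma gives
\begin{equation}\label{eq:D}
|D^k\xi^j_r|\le C\ell^{1-k},\qquad|D^k\mathcal E^j_r|\le C\ell^{\beta-k},\qquad|D^kI|\le Cc\,\ell^{\gamma+1-k}\qquad(k=1,2).
\end{equation}
The field $E_\ell$ has the concave modulus of continuity $C\omega$, where $\omega(y)=\min(\Lambda y,y^\beta,1)$. Hence also
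\begin{equation}\label{eq:R}
|\mathcal E^j_r-\mathcal E^0_r|\le C\omega(|j|),\qquad|R(j)|\le C\tau\omega(|j|).
\end{equation}

For fixed $\ell$, the function $\xi_t(s,x,w;\ell)$ is annihilated by $\pa_s+\frac wm\cdot(\na_x-\na_w)+E_\ell\cdot\na_w$. Therefore
\begin{equation}\label{eq:B}
B:=\Big(\pa_s+\frac wm\cdot(\na_x-\na_w)+E\cdot\na_w\Big)\theta_s
=c\big(\mathrm{Id}+\na_jI(0)\big)(E-E_\ell)(s,x)-\frac\ell{\alpha\tau}\pa_\ell I(0),
\end{equation}
and $|B|\le Cc\,\ell^\beta$. Let $\Phi(j)=(p_{a(\tau)}*\varphi)(\theta+j)$. We have $a'(\tau)=c^\alpha$ and $(-\Delta_w)^{\alpha/2}=c^\alpha(-\Delta_j)^{\alpha/2}$, so
\begin{equation}\label{eq:e}
e_s=B\cdot\na\Phi(0)-c^\alpha\Com(\Phi,R).
\end{equation}
By \eqref{eq:stable} and \eqref{eq:a}, $|\na^k\Phi|\le C_k(c\ell)^{-k}$. Lemma \ref{lem:com} with $\varrho=c\ell$ and $\delta=C\ell^\gamma$ now gives $|e_s|\le C\Lambda$. All of this also holds for the barred quantities.

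The remaining assertions follow if $\lambda\ge1$, so assume $\lambda\le1$. Then $\tau\ge m$ and
\begin{equation}\label{eq:small}
m/\ell\le\lambda,\qquad1-c\le m/\tau\le C\lambda .
\end{equation}
Indeed, $m/\tau$ equals $(\eta/\ell)^\alpha$ if $\alpha\ge1$, and $\ell^{1-\alpha}\eta/\ell$ if $\alpha<1$.

\emph{Step 2: comparison of the trajectories.} We have
\begin{equation}\label{eq:xidiff}
\xi^j_r-\bar\xi^j_r=c(r-s)w-\Big(1-\frac{c(r-s)}c\Big)j-\int_s^re^{-(r-r')/m}\mathcal E^j_{r'}\d r'+\int_s^r(\mathcal E^j_{r'}-\bar{\mathcal E}^j_{r'})\d r',
\end{equation}
where $0\le1-c(r-s)/c\le e^{-(r-s)/m}$, and
\begin{equation}\label{eq:Idiff}
I-\bar I=\int_s^t(\mathcal E^j_r-\bar{\mathcal E}^j_r)\d r-\int_s^te^{-(t-r)/m}\mathcal E^j_r\d r .
\end{equation}
Write $\br g=\sum_{k=0}^2\ell^{k-1}|D^kg|$. The chain rule, \eqref{eq:moll} and \eqref{eq:D} give $\br{\mathcal E^j_r}\le C/\ell$ and $\br{\mathcal E^j_r-\bar{\mathcal E}^j_r}\le C\Lambda\br{\xi^j_r-\bar\xi^j_r}$. For $|j|\le\ell$, Gronwall's lemma in \eqref{eq:xidiff} then yields $\br{\xi^j_r-\bar\xi^j_r}\le C(\lambda+e^{-(r-s)/m})$. With \eqref{eq:Idiff}, \eqref{eq:D} and \eqref{eq:small} we obtain
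\begin{equation}\label{eq:near}
|\theta-\bar\theta|\le C\lambda\ell,\qquad|D^k(I-\bar I)|\le C\lambda\ell^{\gamma+1-k}\qquad(k=1,2,\ |j|\le\ell).
\end{equation}

For arbitrary $j$, let $A_j(r)=\int_s^r|\mathcal E^j-\bar{\mathcal E}^j|$. By \eqref{eq:xidiff} and the subadditivity of $\omega$,
\[
A_j'(r)\le C\omega\big(e^{-(r-s)/m}|j|\big)+C\Lambda\big(\lambda\ell+A_j(r)\big).
\]
So $A_j(t)\le C\lambda\ell^{1+\gamma}+Cm\,\omega_1(|j|)$, where $\omega_1(y)=\int_0^y\omega(z)\d z/z\ge\omega(y)$. Subtracting \eqref{eq:Idiff} at $j$ and at $0$, and using \eqref{eq:R}, gives
\begin{equation}\label{eq:far}
|R(j)-\bar R(j)|\le C\lambda\ell^{1+\gamma}+Cm\,\omega_1(|j|).
\end{equation}

\emph{Step 3: comparison of the errors.} By \eqref{eq:stable}, \eqref{eq:a}, \eqref{eq:small} and \eqref{eq:near}, $\|\Phi-\bar\Phi\|_\ell\le C\lambda$. At $j=0$ this is the bound on $q_s-\bar q_s$. Also $|B-\bar B|\le C\lambda\ell^\beta$ by \eqref{eq:B} and \eqref{eq:near}. So the first term of \eqref{eq:e} differs from its barred version by at most $C\Lambda\lambda$. For the second term, write
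\[
c^\alpha\Com(\Phi,R)-\Com(\bar\Phi,\bar R)=\Com(c^\alpha\Phi-\bar\Phi,R)+\Dela g(0),\qquad g=\bar\Phi\circ(\mathrm{id}+R)-\bar\Phi\circ(\mathrm{id}+\bar R).
\]
Lemma \ref{lem:com} bounds the first summand by $C\Lambda\lambda$. We have $g(0)=0$ and $|g|\le C|R-\bar R|/\ell$, and \eqref{eq:near} gives $|\na^2g|\le C\lambda\ell^{\gamma-2}$ for $|j|\le\ell$. By \eqref{eq:nearfar}, \eqref{eq:far} and Fubini's theorem,
\[
|\Dela g(0)|\le C\Lambda\lambda+C\frac m\ell\int_0^\infty\frac{\omega(y)}{(y\vee\ell)^\alpha}\frac{\d y}y .
\]
If $\alpha\ge1$, then $\beta<\alpha$ and the integral is at most $C\ell^{\beta-\alpha}$, so the last term is at most $C\Lambda m/\tau$. If $\alpha<1$, the bound $\omega(y)\le(\Lambda y)\wedge1$ shows that the integral is at most $C\Lambda$, so the last term is at most $C\Lambda m/\ell$. In both cases \eqref{eq:small} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

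The assertions on $\Rate$ follow from dominated convergence, the subadditivity of $\varpi$, the bound $\varpi(r)\le r^\kappa$ if $\gamma\ne1$, and Jensen's inequality if $\gamma=1$. In particular $\EE\varpi(\eps|V|)\le C\varpi(\eta)$ when $V$ has density $G_\alpha$. We also use $\eta^\gamma\le\varpi(\eta)\le\Rate$, $1\wedge r\le\varpi(r)$, and
\begin{equation}\label{eq:int}
\int_0^T\Lambda\Big(1\wedge\frac r\ell\Big)\d\tau=\alpha\int_0^{T^{1/\alpha}}\ell^{\gamma-1}\Big(1\wedge\frac r\ell\Big)\d\ell\le C\varpi(r).
\end{equation}
We estimate $\rho_\eps-\rho$ and $f_\eps-\rho_\eps F_\eps$ in turn.

\subsection{The macroscopic density}\label{sec:mac}

Apply It\^o's formula to $q_s(X_s,W_s)$ and let $s\uparrow t$. Since $q$ is bounded, $\Lambda$ is integrable in time and $q_s(X_s,W_s)\to\varphi(X_t)$, we get
\[
\EE\varphi(X_t)=\EE q_0(X_0,W_0)+\int_0^t\EE e_s(X_s,W_s)\d s .
\]
By \eqref{eq:mild}, $|W_s|\le|W_0|+Km+|N_s|$, and $|N_s|$ is stochastically smaller than $\eps|V|$. Proposition \ref{prop:test} and \eqref{eq:int} therefore give
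\begin{equation}\label{eq:approx}
\Big|\int\rho_\eps(t)\varphi-\int\rho^{in}\bar q_0-\int_0^t\!\!\int\rho_\eps(s)\bar e_s\d x\d s\Big|\le CS_\eps(t),\qquad
S_\eps(t)=\Rate+\EE\Big[1\wedge\frac{\eta+|W_0|}{t^{1/\alpha}}\Big].
\end{equation}
Note that $S_\eps(t)\le Ct^{-1/\alpha}\Rate$. For a weak solution of \eqref{eq:macro} in place of $\rho_\eps$, the left side of \eqref{eq:approx} vanishes, by It\^o's formula for $\bar q_s(\bar X_s)$.

Let $Y(t)=\|\rho_\eps(t)-\rho_{\eps'}(t)\|_{L^1}$ and $S=S_\eps+S_{\eps'}$. Subtract the two instances of \eqref{eq:approx}, use $|\bar e_s|\le C\Lambda$, and take the supremum over $\varphi$. This gives
\begin{equation}\label{eq:gron}
Y(t)\le CS(t)+C\int_0^t(t-s)^{\gamma/\alpha-1}Y(s)\d s .
\end{equation}
Since $Y\le2$, iterating \eqref{eq:gron} shows that it remains true with $S$ in place of $Y$ under the integral and a larger $C$; see \cite[Lemma 7.1.1]{He}. For $s\ge t/2$ we have $S(s)\le CS(t)$. For $s\le t/2$ we have $(t-s)^{\gamma/\alpha-1}\le s^{\gamma/\alpha-1}$, and \eqref{eq:int} applies. Hence $Y(t)\le CS(t)$.

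It follows that $\rho_\eps(t)$ converges in $L^1$ to a probability density $\rho(t)$, and that
\begin{equation}\label{eq:rho}
\|\rho_\eps(t)-\rho(t)\|_{L^1}\le CS_\eps(t)\le Ct^{-1/\alpha}\Rate .
\end{equation}
The same argument, with a weak solution of \eqref{eq:macro} in place of $\rho_{\eps'}$, shows that any such solution equals $\rho$. To see that $\rho$ is a weak solution, take $\varphi\in C_c^\infty$ and write, as in \cite{CMT,AC},
\[
\EE\varphi(X_t+W_t)=\EE\varphi(X_0+W_0)+\int_0^t\EE\big[E(s,X_s)\cdot\na\varphi(X_s+W_s)-\Dela\varphi(X_s+W_s)\big]\d s .
\]
Since $W_s\to0$ in probability, \eqref{eq:rho} lets us pass to the limit. The resulting identity and the conservation of mass give narrow continuity.

\subsection{The velocity distribution}\label{sec:vel}

It remains to prove
\begin{equation}\label{eq:vel}
\|f_\eps(t)-\rho_\eps(t)F_\eps(t)\|_{L^1}\le Ct^{-1/\alpha}\Rate .
\end{equation}
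For $t\le m$ this is trivial, because then $t^{-1/\alpha}\Rate\ge1$. Let $t>m$. We test against a bounded continuous function of $(x,\eps v-mu(t,x))$ and subtract its average with respect to $F_\eps\d v$. It then suffices to bound $\EE\psi(X_t,W_t-mu(t,X_t))$ for continuous $\psi$ as in Lemma \ref{lem:free}.

\medskip\noindent\emph{Step 1: freezing the force during the last relaxation time.} For $0<h\le m$ let $\ell=h^{1/\alpha}$ and $\xi^h_r=\xi_r(t-h,X_{t-h},W_{t-h};\ell)$. Define $(X^h,W^h)$ by the right side of \eqref{eq:mild} with $s=t-h$ and with $E_\ell(r,\xi^h_r)$ in place of $E(r,X_r)$. Let $\ell\Omega_h$ be the oscillation of $L$ on $[t-h,t]$. By \eqref{eq:moll} and Gronwall's lemma, $|X_r-\xi^h_r|\le C\ell(1+\Omega_h)$. Using \eqref{eq:moll} again,
\begin{equation}\label{eq:freeze}
c(h)^{-1}|X_t-X^h|+|W_t-W^h|\le C\ell^{1+\gamma}(1+\Omega_h)^\beta .
\end{equation}
Each of $(X^h,W^h)$ and $(X^{h/2},W^{h/2})$ is an $\F_{t-h/2}$-measurable vector plus the same independent copy of $\Gamma_{h/2}$. Their difference obeys the bound \eqref{eq:freeze}. By Lemma \ref{lem:smooth} and \eqref{eq:tail}, the total variation distance between their laws is at most
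\[
C\EE\big[1\wedge\ell^\gamma(1+\Omega_h)^\beta\big]\le C\ell^{\gamma(\alpha\wedge1)} .
\]
Moreover $(X^h,W^h)\to(X_t,W_t)$ as $h\to0$. Summing over $h=2^{-n}m$, $n\ge0$, gives
\begin{equation}\label{eq:s1}
\big|\EE\psi(X_t,W_t-mu(t,X_t))-\EE\psi(X^m,W^m-mu(t,X^m))\big|\le C\eta^\gamma .
\end{equation}

\noindent\emph{Step 2: recentring the velocity.} The random function $g(x)=W^m-N_t-mu(t,x)$ is $\F_{t-m}$-measurable, and its Lipschitz constant is at most $C\eps^\gamma$. By \eqref{eq:slow}, \eqref{eq:freeze} and $\Omega_m\le\Sigma$,
\[
|g(X^m)|\le Ce^{-t/2m}|W_0|+C\eps^{1+\gamma}(1+\Sigma)^\beta .
\]
By Lemma \ref{lem:smooth} we may write $(X^m,N_t)=(x',b')+\eps(c(m)U^1,U^2)$, with $U$ independent of $(x',b',g)$. A change of variables in $U^2$ gives
\begin{align*}
\big|\EE\psi(X^m,N_t+g(X^m))-\EE\psi(X^m,N_t)\big|
&\le\EE\int\big|H\big(z_1,z_2-\eps^{-1}g(x'+\eps c(m)z_1)\big)-H(z)\big|\d z\\
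&\le C\EE\big[1\wedge\eps^{-1}|g(x')|\big]+C\eps^\gamma .
\end{align*}
Replacing $x'$ by $X^m$ in the last expectation costs another $C\eps^\gamma$. By \eqref{eq:tail} and $e^{-t/2m}\le C\eps t^{-1/\alpha}$, we conclude that
\begin{equation}\label{eq:s2}
\big|\EE\psi(X^m,W^m-mu(t,X^m))-\EE\psi(X^m,N_t)\big|\le CS_\eps(t).
\end{equation}

\noindent\emph{Step 3: independence of $X^m$ and $N_t$.} We return to the notation of Proposition \ref{prop:test}, now with $\tau\ge m$. Take $p=1$ if $\alpha>1$, $p=(1+\gamma)/2$ if $\alpha=1$, and $p=\alpha\gamma$ if $\alpha<1$. In each case Lemma \ref{lem:free} applies, and
\begin{equation}\label{eq:p}
\eps^p+\int_m^T\Lambda\,(\eps/\ell)^p\d\tau\le C\varpi(\eta).
\end{equation}
For $0\le s\le t-m$ let $b=e^{-\tau/m}N_s$, $\theta=\theta_s(X_s,W_s)$ and $Q_s=\Psi_\tau(\theta,b)$. Then
\[
\EE Q_{t-m}=\EE\psi(X^m,N_t),\qquad|Q_0|\le C(\eps t^{-1/\alpha})^p .
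\]
Put $\sigma=e^{-\tau/m}/c$ and $\Phi(j)=\Psi_\tau(\theta+j,b+\sigma j)$. An increment $j/c$ of $L$ moves $(\theta,b)$ by $(j+R(j),\sigma j)$. Also $\pa_\tau\Psi_\tau(\theta,b)=-c^\alpha\Dela\Phi(0)$. By It\^o's formula the drift of $Q_s$ is therefore
\begin{equation}\label{eq:drift}
B\cdot\na_x\Psi_\tau(\theta,b)-c^\alpha\Com(\Phi,R)-c^\alpha\Dela g_1(0),
\end{equation}
where
\[
g_1(j)=\Psi_\tau\big(\theta+j+R(j),b+\sigma j\big)-\Psi_\tau\big(\theta+j+R(j),b+\sigma j+\sigma R(j)\big).
\]
Let $\zeta=\sigma\ell/\eps$, so that $\zeta\le Ce^{-\tau/2m}$. Since $1\wedge(\sigma|j|/\eps)\le(\zeta|j|/\ell)^{\alpha/2}$, Lemma \ref{lem:free} gives
\[
\ell|\na_x\Psi_\tau(\theta,b)|+\|\Phi\|_\ell\le C\Big((\eps/\ell)^p+1\wedge\frac{|b|}\eps+\zeta^{\alpha/2}\Big).
\]
By $|B|\le C\ell^\beta$ and Lemma \ref{lem:com}, the first two terms of \eqref{eq:drift} are bounded by $C\Lambda$ times this quantity. Next,
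\[
g_1(j)=-\int_0^1\sigma R(j)\cdot\na_b\Psi_\tau\big(\theta+j+R(j),b+\sigma j+y\sigma R(j)\big)\d y .
\]
Lemma \ref{lem:free} and \eqref{eq:D} give $|\na^2g_1|\le C\zeta\ell^{\gamma-2}$ for $|j|\le\ell$. By \eqref{eq:R}, $|g_1|\le C(1\wedge\zeta\ell^\gamma(|j|/\ell)^\beta)$ everywhere. So \eqref{eq:nearfar} and \eqref{eq:tail} bound the last term of \eqref{eq:drift} by $C\tau^{-1}(\zeta\ell^\gamma)^{\alpha\wedge1}$.

Finally $\EE[1\wedge|b|/\eps]\le Ce^{-\nu\tau/m}$. Integrating the drift and using \eqref{eq:p}, we obtain
\[
|\EE\psi(X^m,N_t)|\le C(\eps t^{-1/\alpha})^p+C\int_m^t\Big(\Lambda(\eps/\ell)^p+\frac{\ell^{\gamma(\alpha\wedge1)}}\tau e^{-\nu\tau/m}\Big)\d\tau\le Ct^{-1/\alpha}\varpi(\eta).
\]
Together with \eqref{eq:s1} and \eqref{eq:s2}, this proves \eqref{eq:vel}. Adding \eqref{eq:rho} proves Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Build the test functions from $E=\mathcal K*\rho_\eps$, which satisfies \eqref{H} with $\beta=0$ uniformly in $\eps$. Put $Y(s)=\|\rho_\eps(s)-\rho(s)\|_{L^1}$. It\^o's formula for the process representing $\rho$ now contains the extra term $(\mathcal K*(\rho-\rho_\eps))\cdot\na\bar q_s$, which is at most $C\ell^{-1}Y(s)=C\Lambda Y(s)$. So \eqref{eq:gron} holds with $S=S_\eps$, and \eqref{eq:rho} follows. We conclude by \eqref{eq:vel} and $\|F_\eps-G_\alpha\|_{L^1_v}\le C\eps^{\alpha-1}\le C\Rate$.
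\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

In each case we bound the $L^1$ distance from below by a single Fourier coefficient.

\subsection{The non-critical case: $\alpha+\beta>1$}\label{sec:lower}

If $\gamma>1$, then $\alpha>1$ and $m=o(\eps)$. For the stated data, \eqref{eq:mild} and \eqref{eq:a} give
\[
\widehat{\rho_\eps}(1,\xi)=\widehat\rho(1,\xi)\exp\big(-i\eps c(1)\xi_1+O(m)|\xi|^\alpha\big).
\]
It suffices to fix a small $\xi$ with $\xi_1\ne0$.

Now let $0\le\gamma\le1$; the value $\gamma=0$ is needed in the next subsection. We may assume $K\le1$. Choose a sequence $\eps_n$, with $\eps_1$ small, such that the associated $m_n$, $\eta_n$ and $h_n=\eta_n^\alpha$ satisfy $h_{n+1}\le m_n^3$. Let $0<A\le K/2$ and $\tau=1-s$. Define
\[
E(s,x)=\begin{cases}
A\eta_n^\beta\sin(x_1/\eta_n)\,\mathbf e_1&\text{if }h_n/4\le\tau\le h_n/2,\\
K\mathbf e_1&\text{if }\alpha<1\text{ and }m_n\le\tau\le2m_n,\\
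0&\text{otherwise.}
\end{cases}
\]
These time intervals are disjoint, and $E$ satisfies \eqref{H}. It is Lipschitz in $x$ on $[0,t]$ for each $t<1$. So the processes $(X,W)$ and $\bar X$ are uniquely determined on $[0,1]$.

Take $\eps=\eps_n$, drop the index $n$, and let $k=1/\eta$. In the following computation $X$ and $W$ stand for first coordinates. Put
\[
Z_s=\exp\big(ik(X_s+c(\tau)W_s)-a(\tau)/h\big),\qquad z(s)=\EE Z_s .
\]
Then $z(1)=\EE e^{ikX_1}$, and It\^o's formula gives $z'(s)=ikc(\tau)\EE[\mathbf e_1\cdot E(s,X_s)Z_s]$. We follow $z$ through four successive periods, as $n\to\infty$.

At $s_0=1-m_{n-1}/4$ we have $|z|\le\exp(2-h^{-2/3}/4)=o(\eta)$, by \eqref{eq:a}. The function $z$ then stays constant until $\tau=h/2$.

For $h/4\le\tau\le h/2$,
\[
z'(s)=\frac{A\eta^\gamma}{2h}\,c(\tau)e^{-a(\tau)/h}\,\EE\big[e^{ik(2X_s+c(\tau)W_s)}-e^{ikc(\tau)W_s}\big].
\]
Expand the first phase by \eqref{eq:mild} from time $s_0$. The force contributes $O(kA\eta^\beta h)=O(A)$ to it. The noise is independent of $\F_{s_0}$ and contributes a factor at most $e^{-a(s-s_0)/h}=o(1)$. So the first exponential has expectation $O(A)+o(1)$. At the end of this period, therefore,
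\[
z=-\frac A2\eta^\gamma\big(J+O(A)+o(1)\big),\qquad J=\frac1h\int_{h/4}^{h/2}c(\tau)e^{-a(\tau)/h}\,\EE e^{ikc(\tau)W_{1-\tau}}\d\tau .
\]

If $\alpha<1$, the constant force then multiplies $z$ by $e^{i\vartheta}$, where $\vartheta=kK\int_m^{2m}c=K(1-e^{-1}+e^{-2})$. If $\alpha\ge1$, set $\vartheta=0$.

Finally, the intervals of index larger than $n$ change $z$ by at most $kh_{n+1}=o(\eta)$.

The same computation applies to $\bar X$, with $c\equiv1$ and $W=0$. It gives $\bar J=\int_{1/4}^{1/2}e^{-y}\d y$, with $\bar\vartheta=K$ if $\alpha<1$ and $\bar\vartheta=0$ otherwise. Hence
\begin{equation}\label{eq:lower}
\big|\EE e^{ikX_1}-\EE e^{ik\bar X_1}\big|\ge\frac A2\eta^\gamma\Big(\big|e^{i\vartheta}J-e^{i\bar\vartheta}\bar J\big|-CA-o(1)\Big),
\end{equation}
with an absolute constant $C$.

If $\alpha\ge1$, then $h=m$, and $|J|\le\frac14(1-e^{-1/2})<\frac14e^{-1/2}\le\bar J$. If $\alpha<1$, then $k=1/m$, $m/h\to0$ and $\beta>0$. For $h/4\le\tau\le h/2$, \eqref{eq:mild} gives $k|W_s|\le k|W_0|+k|N_s|+A\eta^\beta+o(1)$. This tends to zero in probability, uniformly in $s$, because $\eps/m\to0$. So $J\to\bar J$, while $e^{i\vartheta}\ne e^{i\bar\vartheta}$.

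In both cases $\liminf|e^{i\vartheta}J-e^{i\bar\vartheta}\bar J|$ has a positive lower bound independent of $A$. For small $A$ and large $n$, the right side of \eqref{eq:lower} is thus at least a fixed positive multiple of $\eta_n^\gamma=\eps_n^\kappa$. This proves (i).

\subsection{The critical and supercritical cases: $\alpha+\beta\le1$}

Condition \eqref{H} implies the same condition with any smaller exponent and the constant $2K$. So we may assume $\gamma=0$ and use the field of Section \ref{sec:lower}. For each $t<1$, Theorem \ref{thm:main} applies on $[0,t]$, where the field is Lipschitz, and shows that $X_t\to\bar X_t$ in law. By \eqref{eq:mild},
\[
|X_1-X_t|\le|W_t|+K(1-t)+\operatorname{osc}_{[t,1]}L,
\]
and $W_t\to0$ in probability. Letting $\eps\to0$ and then $t\to1$ shows that $X_1\to\bar X_1$ in law. Any $L^1$ limit of $\rho_\eps(1)$ would therefore be the law of $\bar X_1$. This contradicts \eqref{eq:lower} with $\gamma=0$, and (ii) follows.\qed

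\end{document}
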